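\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\An}{\mathbf{A}_n}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title[Endomorphism algebras of superelliptic Jacobians]
{Endomorphism algebras of superelliptic Jacobians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
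\maketitle

\section{Introduction}
\noindent Throughout, $K$ is a field of characteristic zero, with
algebraic closure $\bar K$ and absolute Galois group $G_K$. For an
abelian variety $X$, the ring $\End(X)$ consists of all endomorphisms
over $\bar K$, and $\End^0(X)=\End(X)\otimes\QQ$.

Fix a prime power $q=p^r>1$ and a primitive $q$-th root of unity
$\zeta=\zeta_q\in\bar K$. We denote the $m$-th cyclotomic polynomial
by $\Phi_m$ and put
\[ \PP_q(t)=1+t+\dots+t^{q-1}=\PP_{q/p}(t)\,\Phi_q(t). \]
A separable polynomial $f\in K[x]$ defines a smooth projective curve
$C_{f,q}$ with affine equation $y^q=f(x)$. Its automorphism
$\delta=\delta_q\colon(x,y)\mapsto(x,\zeta y)$ acts on divisors, and
hence on the Jacobian $J(C_{f,q})$. Our purpose is to give a short
proof of the following theorem of Zarhin and Xue.

\begin{thm}\label{thm:main}
If $f\in K[x]$ is irreducible of degree $n\geq5$, with Galois group
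$\mathbf S_n$ or $\An$, then for every prime power $q=p^r$
\[ \End^0(J(C_{f,q}))=\QQ[\delta_q]\cong\prod_{j=1}^r\QQ(\zeta_{p^j}). \]
\end{thm}

\begin{rem}
The existing proof is spread over several papers. Zarhin treated
$q=p$ in \cite{Z00,Z04}, and the cases $p\nmid n$ and $q\mid n$ in
\cite{Z05}. His method rests on showing that the heart of the
permutation module $\FF_p^n$ is \emph{very simple}: no subalgebra of
its algebra of linear operators is normalized by $\An$, apart from the
two obvious ones. This fails when $n=5$ and $p\equiv\pm1\pmod5$, and
he repaired the case $n=5$, $p>5$ in \cite{Z23}. Xue \cite{Xue}
settled the case $p\mid n$, $q\nmid n$ by a different route, using
\cite[Theorem 3.12]{Z09} (see also the corrections in \cite{Z18}).

We treat all these cases together, and assume none of the results just
mentioned. There are two simplifications. First, very simplicity is
replaced by a count of the eigenvalues of one operator on the Tate
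module, a lift of a $5$-cycle (of a $3$-cycle if $p=5$). We do not
even need to know that the heart is irreducible. Second, the
combinatorial case analyses that determine the center in
\cite{Z05,Xue} are replaced by the fact that a nontrivial root of
unity of prime power order has trace at most $0$.
\end{rem}

\begin{rem}
The framework remains that of Zarhin. In particular, we take from him
the abelian variety $J^{(f,q)}$ \cite{Z05}, the Galois action on
central idempotents \cite{Z09,Z18}, and the two ways of using the
multiplicities of $\delta$ on differentials (\cite[Lemma 2.1]{Z23},
\cite[Theorem 2.3]{Z04}). Everything in Sections 2 and 3 up to
Corollary \ref{cor:tate}(i) is known, and is reproved here. The
eigenvalue count has two antecedents. Goodman \cite[Section 2]{Good}
uses Galois elements of prime order $2\dim X+1$, and the conjugacy of
their eigenvalues, to restrict $\End^0(X)$. The principle that an
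operator with a very large eigenspace is rarely a tensor product is
familiar in group theory; see \cite[Lemma 3.7]{LS}.
\end{rem}

\begin{rem}\label{rem:field}
Adjoining $\zeta$ and a square root of the discriminant of $f$ gives
an abelian extension of $K$. Since $\An$ is perfect, the Galois group
of $f$ over this extension is $\An$. So from now on $n\geq5$,
$\zeta\in K$, and $G_K$ acts on the roots $\alpha_1,\dots,\alpha_n$ of
$f$ with image $\An$.
\end{rem}

Section 2 describes the action of $\delta$ on differentials. Section 3
splits off the factor $J^{(f,q)}$ of the Jacobian and studies its Tate
module. Section 4 computes the endomorphisms of this factor and
deduces the theorem.

\section{Preliminaries}
Besides the theorems of Wedderburn and Skolem--Noether, we use two
textbook facts about an abelian variety $X$ over $\bar K$.
\begin{itemize}
\item[(A)] The ring $\End(X)\otimes\ZZ_p$ acts faithfully on the Tate
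module $T_p(X)$ \cite[\S19, Theorem 3]{Mum}.
\item[(B)] The Rosati involution of a polarization is positive
\cite[\S21, Theorem 1]{Mum}. Hence every subalgebra of $\End^0(X)$
that it preserves is semisimple.
\end{itemize}

Write $C=C_{f,q}$ and $J=J(C)$. The cover $x\colon C\to\mathbb P^1$ is
Galois with group $\langle\delta\rangle$. It is totally ramified at
the points $P_j=(\alpha_j,0)$ and unramified at the other affine
points. For any point $P$, the divisor $\PP_q(\delta)(P)$ is a fiber
of $x$. All fibers are linearly equivalent, so
\begin{equation}\label{eq:norm}
\PP_q(\delta)=0\quad\text{on } J.
\end{equation}
Fix a pole $P_\infty$ of $x$, and let $e$ be its ramification index.
At every pole of $x$, the orders of $x$, $dx$ and $y$ are $-e$, $-e-1$
and $-en/q$. In particular, $q\mid en$.

We write $\Omega^1$ for the space of regular differentials, and
identify $\Omega^1(J)$ with $\Omega^1(C)$. The next formula is
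classical; compare \cite{Towse}.

\begin{prop}\label{prop:diff}
For $0\leq i<q$, the multiplicity of $\zeta^{-i}$ as an eigenvalue of
$\delta^*$ on $\Omega^1(C)$ is
\[ n_i=\#\{j\in\ZZ\mid 0<j<ni/q\}. \]
\end{prop}
\begin{proof}
A rational differential with this eigenvalue has the form
$h(x)\,dx/y^i$ with $h\in\bar K(x)$. Its order at $P_j$ is
$q\ord_{\alpha_j}(h)+q-1-i$, and at any other affine point it has the
same order as $h$. So it is regular on the affine curve exactly when
$h$ is a polynomial. Its order at a pole of $x$ is then the integer
$e(ni/q-\deg h-1)-1$, which is nonnegative exactly when
$\deg h+1<ni/q$.
\end{proof}

Let $I=\{i\in\ZZ\mid 0<i<q,\ p\nmid i\}$. The sum $n_i+n_{q-i}$ counts
the integers $j\neq ni/q$ with $0<j<n$. Therefore, for all $i\in I$,
\begin{equation}\label{eq:d}
n_i+n_{q-i}=d,\qquad\text{where}\quad
d=\begin{cases} n-1&\text{if } q\nmid n,\\
                n-2&\text{if } q\mid n.\end{cases}
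\end{equation}

\section{Cyclic covers and Tate modules}
Put $N=\PP_{q/p}(\delta)$ and $X=J^{(f,q)}=N(J)$. This abelian variety
is defined over $K$, and equals $J$ when $q=p$. By \eqref{eq:norm} it
is killed by $\Phi_q(\delta)$. So $\O=\ZZ[\zeta]$ acts on $X$ by
$K$-endomorphisms, with $\zeta$ acting as $\delta$. Let
$E=\QQ(\zeta)$.

\begin{prop}\label{prop:isog}
{\rm(i)} The characteristic polynomial of $\delta^*$ on $\Omega^1(X)$
is $\prod_{i\in I}(t-\zeta^{-i})^{n_i}$, and $2\dim X=d\,[E:\QQ]$.\\
{\rm(ii)} There is an isogeny $J\to\prod_{j=1}^rJ^{(f,p^j)}$ under
which $\delta$ acts on the $j$-th factor as
$\zeta_{p^j}=\zeta^{q/p^j}$.
\end{prop}
\begin{proof}
(i) Pulling back along $N\colon J\to X$ identifies $\Omega^1(X)$ with
the image of $\PP_{q/p}(\delta^*)$ on $\Omega^1(J)$. As $n_0=0$, this
image is the sum of the eigenspaces with $i\in I$. The dimension
follows from \eqref{eq:d}.

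(ii) Let $q>p$, and define $\eta\colon C\to C_{f,q/p}$ by
$\eta(x,y)=(x,y^p)$, so that $\eta\delta=\delta_{q/p}\eta$. By
induction it suffices to show that
$(\eta_*,N)\colon J\to J(C_{f,q/p})\times X$ is an isogeny. Its kernel
is finite, because $\eta^*\eta_*=\Phi_q(\delta)$ and $\Phi_q$ is prime
to $\PP_{q/p}$. It is surjective, because $\eta_*$ is surjective and
kills $X$ (by \eqref{eq:norm} for $q/p$), while $N$ acts on $X$ as a
nonzero element of $\O$.
\end{proof}

The only prime of $\O$ above $p$ is $\lambda=(1-\zeta)$, so
$\O_\lambda=\O\otimes\ZZ_p$ is a discrete valuation ring, with residue
field $\FF_p$. The Tate module $T=T_p(X)$ is torsion-free, hence free
over $\O_\lambda$. Its rank is $d$ by Proposition \ref{prop:isog}(i).
Let $X_\lambda\subseteq X[p]=T/pT$ be the group of points of $X$ fixed
by $\delta$. Multiplication by $p/(1-\zeta)$ gives an isomorphism of
$G_K$-modules $T/\lambda T\cong X_\lambda$. In particular,
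$\dim_{\FF_p}X_\lambda=d$.

Let $L=\ZZ^n$ if $q\nmid n$, and let $L=\{c\in\ZZ^n\mid\sum c_j=0\}$
if $q\mid n$. In both cases $M=L/pL$ is an $\An$-submodule of
$\FF_p^n$ of dimension $d+1$ that contains $\one=(1,\dots,1)$. Put
$W=M/\FF_p\one$. The next lemma is due to Poonen and Schaefer
\cite{PS,Sch} for $q=p$, and to Zarhin and Xue in general (see
\cite[Section 8]{Z18}). The divisors in the proof come from
\cite{Xue}.

\begin{lem}\label{lem:torsion}
The $G_K$-modules $X_\lambda$ and $W$ are isomorphic.
\end{lem}
\begin{proof}
For $c\in L$ put $h_c=\prod_j(x-\alpha_j)^{c_j}$ and
\[ \Delta_c=N\sum_jc_j\big((P_j)-(P_\infty)\big)
 =\frac qp\sum_jc_j(P_j)-\Big(\sum_jc_j\Big)N(P_\infty). \]
We claim that $p\Delta_c=\dv(h_c)$. This is clear if $\sum c_j=0$.
Otherwise $q\nmid n$, so $p\mid e$, and $\delta^{q/p}$ fixes
$P_\infty$. Then $pN(P_\infty)=\PP_q(\delta)(P_\infty)$ is the polar
divisor of $x$, and the claim follows.

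The class of $\Delta_c$ lies in $X$ by definition. The claim shows
that $\Delta_c$ is fixed by $\delta$ and that $c\mapsto\Delta_c$
commutes with $G_K$. Since $p$ kills $X_\lambda$, we obtain a map of
$G_K$-modules $M\to X_\lambda$.

Suppose that $\Delta_c$ is principal. Then $h_c=w^p$ for some
$w\in\bar K(C)$. As $\delta$ multiplies $w$ by a $p$-th root of unity,
$w=y^{kq/p}w_0$ for some $k\in\ZZ$ and $w_0\in\bar K(x)$. Hence
$h_c=f^kw_0^p$, and $c_j\equiv k\pmod p$ for all $j$. So the kernel of
$M\to X_\lambda$ lies in $\FF_p\one$. Comparing dimensions, we see
that the kernel equals $\FF_p\one$ and that the map is onto.
\end{proof}

\begin{lem}\label{lem:commutant}
Every endomorphism $\theta$ of the $\An$-module $W$ is a scalar.
\end{lem}
\begin{proof}
The module $M$ is generated by $v=(1,0,\dots,0)$ if $q\nmid n$, and by
$v=(1,-1,0,\dots,0)$ if $q\mid n$. Let $w\in M$ represent the image
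under $\theta$ of the class of $v$. If $\sigma\in\An$ fixes the
support of $v$ pointwise, then $\sigma w-w$ is a multiple of $\one$
with first coordinate $0$, so $\sigma w=w$. These $\sigma$ permute the
remaining indices transitively, as there are at least three of them.
After subtracting a multiple of $\one$, we may therefore assume that
$w$ vanishes outside the support of $v$. Such an element of $M$ is a
multiple of $v$.
\end{proof}

Let $F$ be an algebraic closure of the field $E\otimes\QQ_p$. Put
$V=T\otimes_{\O_\lambda}F$, and let
$\rho\colon G_K\to\Aut_{\O_\lambda}(T)\subset\GL(V)$ be the Galois
representation. The following corollary contains all that we need to
know about $\rho$. The argument for (i) goes back to Ribet and Mori;
see \cite[Section 2]{Z18}.

\begin{cor}\label{cor:tate}
{\rm(i)} If $H\subseteq G_K$ is a subgroup of index less than $n$,
then $\End_H(V)=F$.\\
{\rm(ii)} If $\ell\in\{3,5\}$ and $\ell\neq p$, then $\rho(G_K)$
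contains an element $g$ of order $\ell$ with characteristic polynomial
$\Phi_\ell(t)(t-1)^{d-\ell+1}$.
\end{cor}
\begin{proof}
(i) The group $\An$ is simple of order greater than $(n-1)!$, so it
has no proper subgroup of index less than $n$. Thus $H$ maps onto
$\An$. The commutant of $H$ is a saturated submodule of
$\End_{\O_\lambda}(T)$, so its reduction modulo $\lambda$ embeds in
$\End_H(T/\lambda T)$. The latter is $\FF_p$ by the two lemmas. Hence
the commutant has rank one, and this persists after extending scalars
to $F$.

(ii) Choose $\sigma\in G_K$ inducing an $\ell$-cycle, and let $g$ be
the limit of a subsequence of $(\rho(\sigma)^{p^k})_{k\geq0}$ in the
compact group $\rho(G_K)$. Since
$\rho(\sigma)^\ell\equiv1\pmod\lambda$, we have
$\rho(\sigma)^{\ell p^k}\to1$, so $g^\ell=1$. Every $\sigma^{p^k}$
induces an $\ell$-cycle, so $g$ acts on $T/\lambda T\cong W$ as an
$\ell$-cycle. On $\FF_p^n$ an $\ell$-cycle has characteristic
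polynomial $(t^\ell-1)(t-1)^{n-\ell}$, and passing to $W$ removes only
factors $t-1$. This proves the formula modulo $\lambda$. It then holds
exactly, because distinct $\ell$-th roots of unity remain distinct in
characteristic $p$.
\end{proof}

\section{The endomorphisms of $J^{(f,q)}$}
We begin with two elementary lemmas. Let $\|z\|$ be the distance from
a real number $z$ to the nearest integer.

\begin{lem}\label{lem:trace}
If an integer $c$ is not divisible by $q$, then $\|ci/q\|\geq1/4$ for
some $i\in I$.
\end{lem}
\begin{proof}
Let $p^s>1$ be the denominator of $c/q$. The values of
$\exp(2\pi\sqrt{-1}\,ci/q)$ for $i\in I$ are the primitive $p^s$-th
roots of unity. These roots have sum $-1$ or $0$, so one of them has
real part at most $0$.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $g_1\in\GL_a(F)$ and $g_2\in\GL_b(F)$, where $b\geq2$. Suppose
that $g_1\otimes g_2$ has characteristic polynomial
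$\Phi_\ell(t)(t-1)^{ab-\ell+1}$ for a prime $\ell$. Then $g_1$ has $a$
distinct eigenvalues, and $(a-1)b\leq\ell-1$.
\end{lem}
\begin{proof}
List the eigenvalues of $g_1$ and $g_2$ as $\mu_1,\dots,\mu_a$ and
$\nu_1,\dots,\nu_b$. In the $a\times b$ table $(\mu_i\nu_j)$, exactly
$\ell-1$ entries differ from $1$, and each of these values occurs
once. If two of the $\mu_i$ were equal, their rows would coincide and
so consist of $1$'s. Then all the $\nu_j$ would be equal, and every
value would occur at least $b\geq2$ times, which is false. So the
$\mu_i$ are distinct. Each of the $b$ columns therefore has at least
$a-1$ entries different from $1$.
\end{proof}

\begin{prop}\label{prop:centralizer}
The centralizer $D$ of $E$ in $\End^0(X)$ is equal to $E$.
\end{prop}
\begin{proof}
\emph{Step 1: $D$ is central simple over $E$.}
The canonical polarization of $J$ restricts to a $\delta$-invariant
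polarization of $X$. Its Rosati involution sends $\delta$ to
$\delta^{-1}$ and so preserves $D$. By (A) and (B), $D_F=D\otimes_EF$
is a semisimple subalgebra of $\End_F(V)$. Conjugation by $\rho(G_K)$
induces the Galois action on endomorphisms of $X$. This action fixes
$E$ pointwise, so it preserves $D$ and permutes the primitive central
idempotents of $D_F$. There are at most $\dim V=d<n$ of these. Each is
therefore fixed by a subgroup of index less than $n$, and is a scalar
by Corollary \ref{cor:tate}(i). Hence $D_F\cong\Mat_a(F)$ for some
$a$, and $D$ is central simple over $E$. We may write
\[ V=F^a\otimes F^b,\qquad D_F=\Mat_a(F)\otimes1,\qquad ab=d. \]

\emph{Step 2: $a$ divides $n_i$ for all $i\in I$, and $b\geq2$.}
The $\zeta^{-i}$-eigenspace of $\delta^*$ in $\Omega^1(X)$ is a right
module over $D\otimes_E\bar K\cong\Mat_a(\bar K)$, where $E$ is
embedded in $\bar K$ by $\zeta\mapsto\zeta^{-i}$. So $a\mid n_i$. By
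Lemma \ref{lem:trace}, some $i\in I$ satisfies $1/4\leq i/q\leq3/4$.
As $n\geq5$, both $n_i$ and $n_{q-i}$ are then positive, and
\eqref{eq:d} gives $d\geq2a$.

\emph{Step 3: $a=1$.}
Take $\ell=5$ if $p\neq5$, and $\ell=3$ if $p=5$. Let $g$ be as in
Corollary \ref{cor:tate}(ii). By Skolem--Noether, conjugation by $g$
agrees on $D_F$ with conjugation by some $g_1\otimes1$. The commutant
of $D_F$ is $1\otimes\Mat_b(F)$, so $g=g_1\otimes g_2$ for some $g_2$,
and Lemma \ref{lem:tensor} applies.

Now regard conjugation by $g$ as an $E$-linear operator on $D$. Its
$\ell$-th power is the identity, and its eigenvalues are the ratios of
the $a$ distinct eigenvalues of $g_1$. So exactly $a^2-a$ of them,
counted with multiplicity, are roots of $\Phi_\ell$. Since
$\ell\neq p$, the polynomial $\Phi_\ell$ is irreducible over $E$, and
its degree divides this number. Thus
\[ (\ell-1)\mid a(a-1),\qquad (a-1)b\leq\ell-1,\qquad b\geq2. \]
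For $\ell=5$ we get $4\mid a(a-1)$ and $a\leq3$, so $a=1$. For
$\ell=3$ the only other possibility is $a=b=2$. In that case $d=4$ and
$p=5$, so \eqref{eq:d} forces $n=5$ and $q\geq25$. But then $i=q/5+1$
lies in $I$ and has $n_i=1$, contrary to $a\mid n_i$.
\end{proof}

\begin{prop}\label{prop:end}
We have $\End^0(J^{(f,q)})=\QQ(\zeta_q)$ and
$\End(J^{(f,q)})=\ZZ[\zeta_q]$.
\end{prop}
\begin{proof}
The center $Z$ of the semisimple algebra $\End^0(X)$ lies in $D=E$. So
$Z$ is a field, and $\End^0(X)$ is central simple over $Z$. Let
$\zeta\mapsto\zeta^k$ be an element of $\Gal(E/Z)$. By
Skolem--Noether, $\delta$ and $\delta^k$ are conjugate in $\End^0(X)$,
so they have the same characteristic polynomial on $\Omega^1(X)$. This
means that $n_i=n_j$ whenever $i,j\in I$ and $j\equiv ki\pmod q$. By
the formula in Proposition \ref{prop:diff}, $n_i=n_j$ implies
$|nj/q-ni/q|<1$. Hence
\[ \left\|\frac{(k-1)i}{q}\right\|\leq\frac{|j-i|}{q}<\frac1n<\frac14
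\qquad\text{for all } i\in I. \]
Lemma \ref{lem:trace} gives $k\equiv1\pmod q$. Therefore $Z=E$, and
$\End^0(X)=D=E$. The order $\End(X)$ contains the maximal order $\O$,
so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Make the reduction of Remark \ref{rem:field}, and apply Proposition
\ref{prop:end} to each of $p,p^2,\dots,p^r$. The endomorphism algebras
of the $J^{(f,p^j)}$ are fields of distinct degrees, so these abelian
varieties are simple and pairwise non-isogenous over $\bar K$.
Proposition \ref{prop:isog}(ii) now gives
\[ \End^0(J)\cong\prod_{j=1}^r\QQ(\zeta_{p^j}),\qquad
\delta\mapsto(\zeta_p,\dots,\zeta_{p^r}). \]
By the Chinese remainder theorem, the image of $\delta$ generates the
product as a $\QQ$-algebra.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Good} P. Goodman, \emph{Restrictions on endomorphism rings of
jacobians and their minimal fields of definition}. arXiv:1901.05730.
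\bibitem{LS} M. W. Liebeck, A. Shalev, \emph{Simple groups,
permutation groups, and probability}. J. Amer. Math. Soc. {\bf 12}
(1999), 497--520.
\bibitem{Mum} D. Mumford, \emph{Abelian varieties}, 2nd ed. Oxford
University Press, 1974.
\bibitem{PS} B. Poonen, E. F. Schaefer, \emph{Explicit descent for
Jacobians of cyclic covers of the projective line}. J. Reine Angew.
Math. {\bf 488} (1997), 141--188.
\bibitem{Sch} E. F. Schaefer, \emph{Computing a Selmer group of a
Jacobian using functions on the curve}. Math. Ann. {\bf 310} (1998),
447--471.
\bibitem{Towse} C. Towse, \emph{Weierstrass points on cyclic covers of
the projective line}. Trans. Amer. Math. Soc. {\bf 348} (1996),
3355--3378.
\bibitem{Xue} J. Xue, \emph{Endomorphism algebras of Jacobians of
certain superelliptic curves}. arXiv:0902.4657.
\bibitem{Z00} Yu. G. Zarhin, \emph{Hyperelliptic jacobians without
complex multiplication}. Math. Res. Lett. {\bf 7} (2000), 123--132.
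\bibitem{Z04} Yu. G. Zarhin, \emph{The endomorphism rings of jacobians
of cyclic covers of the projective line}. Math. Proc. Cambridge
Philos. Soc. {\bf 136} (2004), 257--267.
\bibitem{Z05} Yu. G. Zarhin, \emph{Endomorphism algebras of
superelliptic jacobians}. In: Geometric Methods in Algebra and Number
Theory, Progr. Math. {\bf 235}, Birkh\"auser, 2005, 339--362. See also
arXiv:math/0312471.
\bibitem{Z09} Yu. G. Zarhin, \emph{Endomorphisms of superelliptic
jacobians}. Math. Z. {\bf 261} (2009), 691--707, 709.
\bibitem{Z18} Yu. G. Zarhin, \emph{Endomorphism algebras of abelian
varieties with special reference to superelliptic Jacobians}.
arXiv:1706.00110.
\bibitem{Z23} Yu. G. Zarhin, \emph{Superelliptic Jacobians and central
simple representations}. arXiv:2305.12022.
\end{thebibliography}
\end{document}
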